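\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Prim}{\operatorname{Prim}}
\numberwithin{equation}{section}

\title[Representations of locally compact groups]{Classifiable C*-algebras generated by representations of locally compact groups}
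\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a locally compact group whose group of components is compactly generated of polynomial growth. We show that every primitive quotient of $C^*(G)$ has a smallest nonzero ideal, and that this ideal is classifiable and has a unique trace. When $G$ itself has polynomial growth, the ideal is the whole quotient. We determine the compactly generated Lie groups all of whose irreducible representations generate classifiable C*-algebras. In contrast with both the discrete and the connected case, these algebras can be stably projectionless.
\end{abstract}
\maketitle

\section{Introduction}
We ask how much of the representation theory of locally compact groups falls within reach of the Elliott classification program. As in \cite{Eck}, \textbf{classifiable} means simple, separable, of finite nuclear dimension and satisfying the universal coefficient theorem (UCT); see \cite{GLN,GL} for the classification theorems. For a unitary representation $\pi$ of a locally compact group $G$ we put $C^*_\pi(G)=\pi(C^*(G))$, and we write $G_0$ for the identity component. Since $C^*_\pi(G)$ need not be unital, having a \textbf{unique trace} will mean having exactly one nonzero densely defined lower semicontinuous trace up to scaling.

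Building on \cite{EG,EM,EGM}, Eckhardt \cite[Theorem A]{Eck} proved that $C^*_\pi(G)$ is classifiable, with a unique trace and real rank 0, when $\pi$ is irreducible and $G$ is finitely generated and virtually nilpotent. By Gromov's theorem these groups are the discrete ones among the compactly generated groups of polynomial growth. Later work such as \cite{EW,Oml} treats regularity for further discrete groups. At the other extreme, Poguntke \cite{Pog} showed that for a connected Lie group every primitive quotient of $C^*(G)$ has a simple ideal that is stably isomorphic to a noncommutative torus, possibly of dimension 0. Our main result allows an arbitrary connected group to be extended by a group of polynomial growth.

\begin{thmx}\label{thm:A}
Let $G$ be a locally compact group such that $G/G_0$ is compactly generated and has polynomial growth. Let $\pi$ be an irreducible unitary representation of $G$. Then $C^*_\pi(G)$ has a smallest nonzero ideal $J$, and the following hold.
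\begin{enumerate}
\item $J$ is classifiable and has a unique trace. It is stably isomorphic to a twisted crossed product $C_0(\R^n)\rtimes_\sigma\Gamma$, with $n\geq0$ and $\Gamma$ finitely generated and virtually nilpotent.
\item If $G$ has polynomial growth, then $J=C^*_\pi(G)$.
\item If $G_0$ or $G/G_0$ is compact, then $J$ has real rank $0$.
\end{enumerate}
\end{thmx}

In particular, every irreducible representation of a compactly generated group of polynomial growth generates a classifiable C*-algebra with a unique trace. For discrete $G$, Theorem \ref{thm:A} is Eckhardt's theorem, which we use in the proof of (3). The existence of $J$ for connected groups is due to Moore and Rosenberg \cite{MR}, and the traces of connected Lie groups were analyzed by Pukanszky \cite{Puk}. Simplicity of $C^*_\pi(G)$ for compactly generated nilpotent groups is contained in work of Carey and Moran \cite{CM86}.

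\begin{example}
Polycyclic groups of components cannot be allowed. Let $G=\Z^2\rtimes\Z$, where $\Z$ acts by a hyperbolic matrix. This group is amenable, ICC and residually finite, so $C^*(G)$ is primitive and residually finite dimensional. A simple ideal would be finite dimensional and hence a direct summand, which is impossible.
\end{example}

Among finitely generated groups, only the virtually nilpotent ones have all $C^*_\pi(G)$ simple and nuclear \cite{Ech1}. We obtain the corresponding characterization for Lie groups. A linear action is \textbf{distal} if all eigenvalues of all group elements have modulus 1.

\begin{thmx}\label{thm:B}
Let $G$ be a compactly generated Lie group, $N$ the nilradical of $G_0$ and $T$ the maximal compact subgroup of $N$. The following are equivalent.
\begin{enumerate}
\item $C^*_\pi(G)$ is classifiable and has a unique trace for every irreducible $\pi$.
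\item $C^*_\pi(G)$ is simple and nuclear for every irreducible $\pi$.
\item $G/G_0$ is virtually nilpotent and $G$ acts distally on the Lie algebra of $N/T$.
\end{enumerate}
If $G$ is amenable, these conditions hold if and only if $G$ has polynomial growth.
\end{thmx}

For connected groups the equivalence of (2) and (3) is in \cite{MR}. We do not know whether (2) forces polynomial growth for amenable compactly generated groups that are not Lie groups.

Real rank 0 is the one conclusion of Eckhardt's theorem that does not extend in general.

\begin{thmx}\label{thm:C}
There are a compactly generated nilpotent Lie group $G$ and an irreducible representation $\pi$ such that $C^*_\pi(G)$ is stably projectionless.
\end{thmx}

Thus Theorem \ref{thm:A} cannot be reduced by Morita equivalence to the discrete case or to the connected case. We need a larger supply of models, and we use polynomial actions on $\R^n$ twisted by polynomial cocycles. The key point is a rigidity property (Lemma \ref{lem:rigid}): measurable solutions of polynomial cohomological equations are polynomial. It turns the measurable obstruction to simplicity and to uniqueness of the trace into a unitary multiplier, which can then be divided out. What remains is an entire crossed product rather than a quotient of one, so Tu's theorem \cite{Tu} gives the UCT. Finite nuclear dimension comes from \cite{HW,EW}.

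A second difficulty is that the Mackey machine needs locally closed orbits, which $G$ need not provide. We enlarge $G$ until it acts algebraically on a suitable connected normal subgroup. That subgroup is then removed by an induction modeled on Dixmier's \cite{Dix}.

\section{Results}
\subsection{Notation}
Lie groups are second countable and may be disconnected. Lie algebras are denoted by the corresponding Gothic letters. Closed solvable subgroups of connected Lie groups are compactly generated \cite{HN}. Hence so are the center of a connected Lie group and all closed subgroups of a compactly generated virtually nilpotent Lie group.

For separable C*-algebras Morita equivalence is stable isomorphism. It preserves classifiability, uniqueness of the trace and real rank 0. For a twisted crossed product $C_0(X)\rtimes_\sigma\Gamma$ by a discrete amenable group we write $\alpha_g(f)=f\circ g^{-1}$. The canonical unitary multipliers are $u_g$, so that $u_gu_h=\sigma(g,h)u_{gh}$, and $\E$ is the faithful conditional expectation onto $C_0(X)$.

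\begin{remark}\label{rem:mackey}
We use the following parts of the Mackey machine \cite{Gre}.

(a) Let a countable group have a twisted action on a separable C*-algebra $B$. The restriction to $B$ of an irreducible representation of the crossed product has as its support an orbit closure in $\Prim B$. Suppose this closure is the topological disjoint union of the translates of a subset $X$. Then the crossed product over the closure has as a full corner the crossed product over $X$ by the stabilizer of $X$.

(b) Let $M$ be a closed normal Type I subgroup of a second countable locally compact group $G$, and suppose the $G$-orbits in $\widehat M$ are locally closed. Then $\Prim C^*(G)$ is partitioned into locally closed sets indexed by the orbits, and closed orbits give closed sets. The subquotient for the orbit of $\rho$ is Morita equivalent to a twisted group C*-algebra of $G_\rho/M$. The latter is a quotient of the C*-algebra of a central extension of $G_\rho/M$ by $\T$. If $M$ is abelian and $\rho=\chi$, the subquotient is Morita equivalent to $C^*(G_\chi)_\chi$, the largest quotient of $C^*(G_\chi)$ in which $M$ acts by $\chi$.
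\end{remark}

We regard a simply connected nilpotent Lie group $U$ as a unipotent real algebraic group; see \cite{CG}. If $S\leq U$ is closed and connected, then $U/S$ is polynomially isomorphic to some $\R^n$ and $U\to U/S$ has a polynomial section. For an algebraic action of $U$ on a Euclidean space, stabilizers are connected and orbits are closed. Moreover, the polynomials on $U/U_x$ are exactly the restrictions of polynomials to $Ux$.

A linear group is \textbf{almost algebraic} if it is an open subgroup of a real algebraic group. Such a group has finitely many components, and its orbits in rational representations are locally closed. The class is closed under passing to identity components, stabilizers of vectors and images under rational representations.

A linear group is distal if and only if it preserves a flag and an inner product on each factor of the flag \cite{CoG}. So distality passes to real Zariski closures. A distal almost algebraic group has closed orbits, because the kernel of its action on the factors is a cocompact connected unipotent subgroup.

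\subsection{Polynomial systems}
For $X=\R^n$ let $\cP(X)$ be the group of \textbf{polynomial phases} $e^{ip}$, where $p$ is a real polynomial.

\begin{definition}
A \textbf{polynomial system} $(X,\Gamma,\sigma)$ consists of a finitely generated virtually nilpotent group $\Gamma$, an action of $\Gamma$ on $X=\R^n$ by polynomial maps, and a normalized cocycle $\sigma\in Z^2(\Gamma,\cP(X))$. We require that some finite index subgroup $\Gamma_1$ act locally unipotently: each polynomial lies in a finite dimensional invariant space on which $\Gamma_1$ acts unipotently.
\end{definition}

We always take $\Gamma_1$ normal, torsion free and nilpotent, and we let $U$ be its real Mal'cev completion. Unipotent representations of $\Gamma_1$ extend uniquely to unipotent representations of $U$, so the action of $\Gamma_1$ on $X$ extends to an algebraic action of $U$. Polynomial automorphisms have constant Jacobian and $U$ has no nontrivial algebraic characters. Hence $\Gamma_1$, and therefore $\Gamma$, preserves Lebesgue measure.

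The system is \textbf{strictly ergodic} if $U$ is transitive and every finite index subgroup of $\Gamma$ acts minimally, with Lebesgue measure as its only invariant Radon measure up to scaling. These subgroups then act ergodically.

\begin{lemma}\label{lem:orbit}
In a polynomial system, each orbit closure $\overline{\Gamma x}$ is the topological disjoint union of the translates of a set $X'$ which, with its stabilizer $\Gamma'$ and the restricted cocycle, forms a strictly ergodic polynomial system.
\end{lemma}
\begin{proof}
Call a connected subgroup of $U$ rational if it meets $\Gamma_1$ in a lattice. Let $S=U_x$, let $U'$ be the smallest rational subgroup containing $S$, and put $X'=U'x\cong U'/S$. Then $\Gamma'\cap\Gamma_1=\Gamma_1\cap U'$ has Mal'cev completion $U'$, and we have a polynomial system on $X'$.

Let $\Lambda$ have finite index in $\Gamma_1\cap U'$. There are only countably many rational subgroups, so some one-parameter subgroup of $S$ lies in no proper rational subgroup of $U'$. Its flow on $\Lambda\backslash U'$ is minimal on the maximal torus factor, and is therefore minimal and uniquely ergodic \cite{AGH,Par}. The same then holds for the action of $S$. All groups involved are unimodular. Lifting to $U'$ therefore matches the $\Lambda$-invariant closed sets and Radon measures on $U'/S$ with the $S$-invariant ones on $\Lambda\backslash U'$. This proves strict ergodicity.

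The set $\Gamma_1U'/U'$ is closed and discrete in $U/U'$. Hence $\Gamma_1X'$ is closed, is $\Gamma_1$-minimal, and is a topological disjoint union of translates of $X'$. Its finitely many $\Gamma$-translates are also $\Gamma_1$-minimal, so they are equal or disjoint. Their union is $\overline{\Gamma x}$, and its components are the translates of $X'$.
\end{proof}

The differencing argument in the next proof is in the spirit of Abramov's work on quasi-discrete spectrum \cite{Abr}.

\begin{lemma}\label{lem:rigid}
Let $U$ be simply connected and nilpotent, and let $X=U/S$ with $S$ connected. Let $\Lambda\leq U$ be finitely generated and ergodic on $X$. Suppose $f:X\to\T$ is measurable and $(f\circ g)/f$ agrees a.e.\ with a polynomial phase for every $g\in\Lambda$. Then $f$ agrees a.e.\ with a polynomial phase.
\end{lemma}
\begin{proof}
We first note that the lemma for a given $X$ implies its real-valued analogue: if $a:X\to\R$ is measurable and all $a\circ g-a$ are polynomials, then $a$ is a polynomial. Indeed, applying the lemma to $e^{ia}$ gives $a=p+2\pi m$, with $p$ a polynomial and $m$ integer valued. Applying it to $e^{i\sqrt2a}$ shows that $e^{2\pi i\sqrt2m}$ is a polynomial phase. It has a level set of positive measure, so it is constant, and hence so is $m$.

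We induct on $\dim X$, the case of a point being trivial. We may assume $U$ acts faithfully. A nontrivial central one-parameter subgroup $Z$ then acts freely. With $Y=U/SZ$ there are polynomial coordinates $X=Y\times\R$ in which $Z$ translates the second variable and
\[
g(y,s)=(gy,\ s+b_g(y))
\]
for polynomials $b_g$. The action of $\Lambda$ on $Y$ is ergodic.

Write $f\circ g=e^{iq_g}f$. Choose $k$ larger than the degree in $s$ of $q_g$ for all $g$ in a finite generating set. The operators $\partial_tf(y,s)=f(y,s+t)/f(y,s)$ commute with $\Lambda$. So $\partial_{t_1}\cdots\partial_{t_k}f$ is invariant, hence constant, and all differences of order $k+1$ equal 1. The measurable functions $\R\to\T$ with this last property are the polynomial phases of degree at most $k$ (Fr\'echet's functional equation). By Fubini's theorem,
\[
f(y,s)=f_0(y)\exp\Big(i\sum_{j=1}^ka_j(y)s^j\Big)\quad\text{a.e.}
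\]
with $f_0:Y\to\T$ and $a_j:Y\to\R$ measurable. Comparing coefficients of $s^j$ in $f\circ g=e^{iq_g}f$ shows that
\[
a_j(gy)-a_j(y)+\sum_{l>j}\binom lj a_l(gy)\,b_g(y)^{l-j}
\]
is a polynomial for $1\leq j\leq k$. The real-valued statement for $Y$ now shows successively that $a_k,\dots,a_1$ are polynomials. Then every $(f_0\circ g)/f_0$ is a polynomial phase, and so is $f_0$ by induction.
\end{proof}

\subsection{Simplicity, traces and classifiability}
Given a polynomial system, put $A=C_0(X)\rtimes_\sigma\Gamma$ and consider the group of unitary multipliers
\[
\cG=\{fu_g: f\in\cP(X),\ g\in\Gamma\}.
\]
Let $\Delta\trianglelefteq\cG$ consist of the elements that commute with $C_0(X)$ and have finite conjugacy class in $\cG$. It contains the scalars $\T$. The next proof adapts the orthogonality argument used for characters of discrete nilpotent groups \cite{How,CM84}.

\begin{proposition}\label{prop:simple}
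If the system is strictly ergodic and $\Delta=\T$, then $A$ is simple and has a unique trace.
\end{proposition}
\begin{proof}
We begin by observing that a measurable $\Gamma_1$-equivariant map from $X$ to a countable $\Gamma_1$-set is a.e.\ constant. By ergodicity it takes values in one orbit $\Gamma_1/L$. If $L\neq\Gamma_1$, then $L$ lies in a maximal subgroup $L'$, which has finite index since $\Gamma_1$ is nilpotent. The preimage of $L'/L$ contradicts ergodicity of $L'$.

Call a unital completely positive map $\Phi:M(A)\to L^\infty(X)$ \emph{admissible} if it is the inclusion on $C_b(X)$ and $\Phi\circ\Ad u_g=\alpha_g\circ\Phi$ for all $g$. We claim that an admissible map agrees with $\E$ on $A$. It is a $C_b(X)$-bimodule map, so we must show that $\varphi_g:=\Phi(u_g)$ vanishes for $g\neq e$.

The bimodule property gives $(\alpha_g(f)-f)\varphi_g=0$ for $f\in C_0(X)$. Thus $\varphi_g$ is supported on the fixed set of $g$, which is algebraic. In particular $\varphi_g=0$ unless $g$ acts trivially.

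Let $\{e\}=Z_0\leq\dots\leq Z_c=\Gamma_1$ be the upper central series of $\Gamma_1$, and set $Z_{c+1}=\Gamma$. Assume that $\varphi$ vanishes on $Z_i\setminus\{e\}$, and suppose $\varphi_g\neq0$ for some $g\in Z_{i+1}\setminus\{e\}$. Let $\cO$ be the set of $\Gamma_1$-conjugates of $g$. For distinct $k,l\in\cO$ we have $k^{-1}l\in Z_i\setminus\{e\}$, so $\Phi(u_k^*u_l)=0$. The Schwarz inequality gives $|\sum\lambda_k\varphi_k|^2\leq\sum|\lambda_k|^2$ for finitely supported scalars $(\lambda_k)_{k\in\cO}$. Hence
\[
\sum_{k\in\cO}|\varphi_k(x)|^2\leq1\quad\text{a.e.}
\]
For $\varepsilon>0$ the map $x\mapsto\{k\in\cO:|\varphi_k(x)|>\varepsilon\}$ is therefore an equivariant map to the finite subsets of $\cO$. It is a.e.\ constant, and its value is nonempty for small $\varepsilon$. So $\cO$ is finite, and the centralizer $\Lambda$ of $g$ in $\Gamma_1$ has finite index.

For $h\in\Lambda$ we have $u_hu_gu_h^*=c_hu_g$ with $c_h\in\cP(X)$, so $\alpha_h(\varphi_g)=c_h\varphi_g$. Thus $|\varphi_g|$ is constant, and $f=\varphi_g/|\varphi_g|$ lies in $\cP(X)$ by Lemma \ref{lem:rigid}. Now $\bar fu_g$ commutes with $C_b(X)$ and with $u_h$ for all $h\in\Lambda$. It therefore belongs to $\Delta\setminus\T$. This contradiction proves the claim by induction on $i$.

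Let $I$ be a proper ideal of $A$. By minimality $I\cap C_0(X)=0$, so $C_b(X)$ embeds in $M(A/I)$. Since $L^\infty(X)$ is injective, there are unital completely positive maps $M(A)\to L^\infty(X)$ that vanish on $I$ and are the inclusion on $C_b(X)$. They form a point-weak* compact convex set. The formula $g\cdot\Phi=\alpha_g\circ\Phi\circ\Ad u_g^*$ defines an affine action of $\Gamma$ on this set, since the cocycle cancels by the bimodule property. Amenability gives a fixed point, which is admissible. So $\E(I)=0$ and $I=0$.

Integrating $\E$ against Lebesgue measure gives a densely defined lower semicontinuous trace. Let $\tau$ be any nonzero such trace. It is finite on $C_c(X)$, which lies in the Pedersen ideal. If $(e_n)$ is an increasing approximate unit in $C_c(X)$, then $\tau(a)=\sup_n\tau(e_na)$ for $a\geq0$. So $\tau$ restricts to a nonzero invariant Radon measure, which after scaling is Lebesgue measure. The Radon--Nikodym theorem defines an admissible map $\Phi$ by
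\[
\tau(fa)=\int_Xf\,\Phi(a)\,dx\qquad(f\in C_c(X),\ a\in M(A)).
\]
By the claim, $\tau(a)=\int_X\E(a)\,dx$ for all positive $a\in A$.
\end{proof}

\begin{definition}
A C*-algebra is \textbf{standard} if it is simple, has a unique trace and is stably isomorphic to the crossed product of a polynomial system. A separable C*-algebra is \textbf{tame} if each primitive quotient has a standard ideal. It is \textbf{strictly tame} if each primitive quotient is standard.
\end{definition}

\begin{remark}\label{rem:local}
Tameness and strict tameness pass to quotients and to Morita equivalent algebras. A primitive quotient $B/P$ has a simple ideal exactly when $\{P\}$ is locally closed in $\Prim B$. That ideal is then the smallest nonzero one, and it is the subquotient corresponding to $\{P\}$. Consequently $B$ is tame if $\Prim B$ is covered by locally closed sets with tame subquotients. It is strictly tame if $\Prim B$ is covered by closed sets with strictly tame quotients.
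\end{remark}

The removal of a matrix algebra in the next proof follows \cite[Propositions 2.2 and 2.3]{Eck}.

\begin{theorem}\label{thm:poly}
The crossed product of a polynomial system is strictly tame.
\end{theorem}
\begin{proof}
Let $h(\Gamma)$ be the Hirsch length and $t(\Gamma)$ the largest order of a finite subgroup. We induct on $(h(\Gamma),t(\Gamma))$, ordered lexicographically. Passing to a subgroup does not increase this pair. Dividing by a nontrivial normal subgroup decreases it: $h$ drops if the subgroup is infinite, and otherwise $h$ is unchanged and $t$ drops.

Let $\pi$ be an irreducible representation of $A$, extended to multipliers. By Lemma \ref{lem:orbit} and Remark \ref{rem:mackey}(a) we may assume the system is strictly ergodic. By Proposition \ref{prop:simple} we may assume $\Delta\neq\T$.

Minimality of finite index subgroups gives $\Delta\cap\cP(X)=\T$. So $\Delta/\T$ is identified with a nontrivial normal subgroup $\bar\Delta$ of $\Gamma$, and is finitely generated. It follows that the centralizer of $\Delta$ has finite index in $\cG$, and that $Z(\Delta)$ has finite index in $\Delta$. Thus $\cG$ acts on the commutative algebra $C^*(\pi(Z(\Delta)))$ through a finite group, and by irreducibility only the scalars are fixed. This algebra is therefore finite dimensional, and so is $D=C^*(\pi(\Delta))$. Irreducibility also shows that $\cG$ permutes the minimal central projections of $D$ transitively.

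Let $p$ be one of these projections. Let $\cG_p$ be its stabilizer, put $\Gamma_p=\cG_p/\cP(X)$, and write $Dp\cong M_m$. The corner $p\pi(A)p$ is full, and it is the closed span of $\pi(C_0(X)\cG_p)p$. For $w\in\cG_p$ there is a unitary $v_w\in Dp$, unique up to a scalar, such that
\[
w'=v_w^*\pi(w)p
\]
commutes with $Dp$. Since $w'y'=(v_wv_y)^*\pi(wy)p$, the elements $w'$, over all choices of $v_w$, form a group $\cG'$. We obtain
\[
p\pi(A)p\cong M_m\otimes A',\qquad A'=\overline{\operatorname{span}}\ \pi(C_0(X))\cG'.
\]

The map $f\mapsto\pi(f)p$ is faithful on $C_0(X)$, because $\Gamma_p$ acts minimally, and hence it is faithful on $C_b(X)$. It identifies $\cP(X)$ with a normal subgroup of $\cG'$. Since $w'$ is a scalar for $w\in\Delta$, the group $\Gamma'=\cG'/\cP(X)$ is a quotient of $\Gamma_p/\bar\Delta$. Conjugation by $w'$ and by $w$ agree on $C_0(X)$. A section of $\cG'\to\Gamma'$ therefore defines a polynomial system $(X,\Gamma',\sigma')$ whose crossed product has $A'$ as a primitive quotient. By induction $A'$ is standard, and hence so is $\pi(A)$.
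\end{proof}

\begin{proposition}\label{prop:class}
Standard C*-algebras are classifiable.
\end{proposition}
\begin{proof}
A twisted crossed product of a separable Type I algebra by a countable amenable group satisfies the UCT. This consequence of \cite{Tu} is \cite[Lemma 2.5]{Eck}.

For nuclear dimension we use the theorem of Hirshberg and Wu \cite{HW} in the twisted form of \cite[Sections 1.1 and 5]{EW}. Let $\Gamma$ be finitely generated and virtually nilpotent, and let $X$ be locally compact and finite dimensional. The theorem says that $C_0(X)\rtimes_\sigma\Gamma$ has finite nuclear dimension, provided the twisted group algebras $C^*(H,\sigma_x)$, for $x\in X$ and $H\leq\Gamma_x$, have uniformly bounded nuclear dimension.

There is a $d$ such that every subgroup $H\leq\Gamma$ has $d$ generators. The corresponding $d$ unitaries in $C^*(H,\sigma_x)$ generate a central extension $\tilde H$ of $H$, and $C^*(H,\sigma_x)$ is a quotient of $C^*(\tilde H)$. The group $\tilde H$ has a nilpotent subgroup whose index and class, and hence number of generators, are bounded in terms of $\Gamma$. So the Hirsch length of $\tilde H$ is uniformly bounded. By \cite[Theorem A]{EW}, the nuclear dimension of the C*-algebra of a virtually polycyclic group is bounded in terms of its Hirsch length. This gives the required bound.
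\end{proof}

\subsection{Virtually nilpotent Lie groups}

\begin{proposition}\label{prop:vnil}
If $G$ is a compactly generated virtually nilpotent Lie group, then $C^*(G)$ is strictly tame.
\end{proposition}
\begin{proof}
Choose a finitely generated subgroup $\Gamma$ with $G=G_0\Gamma$, and give it the discrete topology. Let $N$ be the universal cover of $G_0$. Since $G$ is a quotient of $N\rtimes\Gamma$, it suffices to treat $C^*(N)\rtimes\Gamma$.

A finite index normal subgroup of $\Gamma$ acts unipotently on $\mf n$. Let $U\leq\Aut(N)$ be the real Zariski closure of its image, and let $H$ be the product of $U$ with the image of $\Gamma$. Under the Kirillov homeomorphism $\widehat N\cong\mf n^*/N$ \cite{Bro}, the $U$-orbits correspond to the orbits of the unipotent group $N\rtimes U$ in $\mf n^*$. So they are closed and have connected stabilizers. An $H$-orbit is a finite union of $U$-orbits, which $\Gamma$ permutes transitively.

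By Remark \ref{rem:mackey}(a) we may fix one orbit $X=U\rho$, replace $\Gamma$ and $H$ by the stabilizers of $X$, and consider only $B\rtimes\Gamma$. Here $B$ is the quotient of $C^*(N)$ with spectrum $X$. Put $L=H_\rho$ and $S=U_\rho=L_0$, so that $X=H/L=U/S$. The group $\Gamma$ acts on this Euclidean space as required for a polynomial system. By \cite{Ech2}, $B$ is equivariantly isomorphic to the induced algebra $\operatorname{Ind}_L^H(\cK,\beta)$, where $\cK=\rho(C^*(N))$ is the algebra of compact operators on the space of $\rho$.

We choose unitaries $V_l$ implementing $\beta_l$ as follows. The pairs $(l,v)$ with $\Ad v=\beta_l$ form a Lie group, which is a central extension of $L$ by $\T$. Its Lie algebra $\tilde{\mf s}$ is nilpotent. Fix a linear section $j:\mf s\to\tilde{\mf s}$, representatives $l_1=e,\dots,l_r$ for $L/S$, and lifts $V_{l_1}=1,\dots,V_{l_r}$. Put $V_{\exp(\xi)l_i}=\exp(j\xi)V_{l_i}$. Then $V$ is strongly continuous and $V_lV_{l'}=\omega(l,l')V_{ll'}$ with $\omega$ scalar valued. By the Campbell--Hausdorff formula, $\omega$ is a polynomial phase on each component of $L\times L$.

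Let $s:X\to U$ be a polynomial section, and put $\kappa(g,x)=s(gx)^{-1}gs(x)\in L$. For fixed $g$ this is a polynomial map into one component of $L$. Restriction to $s(X)$ identifies $B$ with $C_0(X,\cK)$. The action of $g$ becomes $\Ad v_g\circ(\alpha_g\otimes\mathrm{id})$, where $v_g(x)=V_{\kappa(g,g^{-1}x)}$. Multiplying the canonical unitaries on the left by $v_g^*$ gives
\[
B\rtimes\Gamma\cong(C_0(X)\rtimes_\sigma\Gamma)\otimes\cK,\qquad
\sigma(g,h)(ghx)=\overline{\omega(\kappa(g,hx),\kappa(h,x))}.
\]
Each $\sigma(g,h)$ is a polynomial phase, so Theorem \ref{thm:poly} applies.
\end{proof}

\subsection{Removing an algebraic normal subgroup}

\begin{definition}
An \textbf{algebraic pair} $(G,M)$ consists of a Lie group $G$ and a closed connected normal subgroup $M$ such that
\begin{enumerate}
\item $G/M$ is compactly generated and virtually nilpotent, and
\item the images $\Ad_{\mf m}(G)$ and $\Ad_{\mf m}(M)$ in $GL(\mf m)$ are almost algebraic.
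\end{enumerate}
The pair is \textbf{distal} if $\mf m=\mf s\oplus\mf d$ for $G$-invariant ideals such that $\mf s$ is semisimple and $G$ acts distally on $\mf d$.
\end{definition}

Both notions are preserved on dividing by a closed abelian normal subgroup of $G$ contained in $M$. They are also preserved on passing to a double cover of $G$, with $M$ replaced by the identity component of its preimage.

\begin{lemma}\label{lem:stab}
Let $(G,M)$ be an algebraic pair, $\mf a\subseteq\mf m$ a $G$-invariant nilpotent ideal and $f\in\mf a^*$. Then $(G_f,(M_f)_0)$ is an algebraic pair. It is distal if $(G,M)$ is.
\end{lemma}
\begin{proof}
Put $M'=(M_f)_0$. The groups $\Ad_{\mf m}(G_f)=\Ad_{\mf m}(G)_f$ and $\Ad_{\mf m}(M')=(\Ad_{\mf m}(M)_f)_0$ are almost algebraic, and so are their restrictions to $\mf m_f$. In the distal case $\mf a\subseteq\mf d$, so $\mf m_f=\mf s\oplus\mf d_f$.

It remains to check condition (1). The orbit $Mf$ is locally closed, so the subgroup $MG_f$ is locally closed and hence closed. Thus $G_f/M_f$ is a closed subgroup of $G/M$, and it is compactly generated and virtually nilpotent. Since $M_f/Z(M)\cong\Ad_{\mf m}(M)_f$ has finitely many components, $M_f/Z(M)M'$ is finite. Finally, $Z(M)M'/M'$ is a quotient of the finitely generated group $Z(M)/Z(M)_0$. The group $G$ acts on the latter through a finite group, because $\Ad_{\mf m}(G)$ has finitely many components.

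So $G_f/M'$ is compactly generated. It has a finite index subgroup that centralizes the last two factors and has nilpotent image in $G_f/M_f$. This subgroup is nilpotent.
\end{proof}

\begin{proposition}\label{prop:pair}
If $(G,M)$ is an algebraic pair, then $C^*(G)$ is tame. If the pair is distal, then $C^*(G)$ is strictly tame.
\end{proposition}
\begin{proof}
We prove both statements by induction on $\dim M$, using Remarks \ref{rem:mackey}(b) and \ref{rem:local}.

Let $A\leq M$ be a closed connected abelian normal subgroup of $G$. Differentiation identifies $\widehat A$ with a closed invariant subset of $\mf a^*$. So the orbits in $\widehat A$ are locally closed, and they are closed in the distal case. It therefore suffices to treat $C^*(G_\chi)_\chi$ for each $\chi\in\widehat A$. This is a quotient of $C^*(G_\chi/\ker\chi)$. By Lemma \ref{lem:stab}, the induction hypothesis applies unless
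\begin{equation}\label{eq:exception}
\ker\chi\text{ is discrete and }M\subseteq G_\chi.
\end{equation}
In particular we are done if $\mf m$ has a $G$-invariant abelian ideal of dimension at least 2: take $A$ to be the closure of the corresponding subgroup.

Assume there is no such ideal, and let $\mf n$ be the nilradical of $\mf m$. Its center $\mf z$ has dimension at most 1. Its class $c$ is at most 2, since otherwise the $(c-1)$st term of its lower central series would be abelian of dimension at least 2. So either $\mf n=\mf z$ or $\mf n$ is a Heisenberg algebra. Take $A=\exp\mf z$, which is closed by our assumption, and let $\chi$ satisfy \eqref{eq:exception}. Replacing $G$ by $G_\chi$, we may assume that $A$ is central, and we need only treat $C^*(G)_\chi$.

Suppose $\mf n$ is a Heisenberg algebra, with simply connected group $\tilde N$. Extend $-i\,d\chi$ to $f\in\mf n^*$. All such extensions are conjugate under $\tilde N$, so $\tilde N\rtimes G_f\to G$ is onto. The group $G_f$ acts symplectically on $\ker f$. Let $G'\to G_f$ be the pullback of the metaplectic double cover. By the Stone--von Neumann theorem, $C^*(G)_\chi$ is a quotient of $\cK\rtimes G'$. The Weil representation implements the action on $\cK$, so $\cK\rtimes G'\cong\cK\otimes C^*(G')$. Since $\dim M_f<\dim M$, Lemma \ref{lem:stab} and induction finish this case.

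Suppose $\mf n=\mf z$. Then $\mf m$ is reductive, and $M$ is CCR by Harish-Chandra's theorem. A finite index subgroup of $G$ acts on $M$ by inner automorphisms, so the orbits in $\widehat M$ are finite and closed. Remark \ref{rem:mackey}(b) reduces us to central extensions by $\T$ of closed subgroups of $G/M$. These are covered by Proposition \ref{prop:vnil}. This case also starts the induction.
\end{proof}

\subsection{Nilpotent supplements}
To produce algebraic pairs we use supplements of the kind familiar from the theory of polycyclic groups. The cohomology vanishing in the next proof is a special case of results of Robinson \cite{Rob}.

\begin{lemma}\label{lem:split}
Let $V$ be a closed normal vector subgroup of a Lie group $H$. Let $\Lambda\trianglelefteq H/V$ be nilpotent. Suppose that the image of $\Lambda$ in $GL(V)$ is Zariski connected and that $V^\Lambda=0$. Then $V$ has a closed complement in $H$.
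\end{lemma}
\begin{proof}
The complexification of $V$ is a sum of generalized weight spaces for the Zariski closure of $\Lambda$, and no weight is trivial. So $V$ has no trivial composition factor. By Zariski connectedness, some element of $\Lambda$ does not have 1 as an eigenvalue.

We claim that the abstract cohomology $H^*(\Lambda,W)$ vanishes for every nilpotent $\Lambda$ and every nontrivial irreducible finite dimensional real module $W$. If a central element $z$ acts nontrivially, then $z-1$ is an automorphism of $W$ that induces zero in cohomology. Otherwise each $H^q(Z(\Lambda),W)$ is a product of copies of $W$. The claim then follows from the Hochschild--Serre spectral sequence and induction on the class.

Hence $H^*(\Lambda,V)=0$, and so $H^2(H/V,V)=0$. Thus $V$ has an abstract complement $C$. Choose $c\in C$ lying over an element of $\Lambda$ without eigenvalue 1, and put $\theta(g)=gcg^{-1}c^{-1}$. For $v\in V$ and $x\in C$ we have
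\[
\theta(vx)=\big((1-xcx^{-1})v\big)\,\theta(x),
\]
and $1-xcx^{-1}$ is invertible on $V$. If $k$ exceeds the class of $\Lambda$, then $\theta^k(C)=\{e\}$. It follows that $C=\{g:\theta^k(g)=e\}$, which is closed.
\end{proof}

In the next three results, $G$ is a Lie group with $G/G_0$ finitely generated and virtually nilpotent. We write $R$ and $N$ for the radical and nilradical of $G_0$, and $T$ for the maximal compact subgroup of $N$. Then $T$ is a central torus of $G_0$. The group $N/T$ is simply connected and is the nilradical of $G_0/T$. Put $\mf m=\mf n+[\mf g,\mf g]$, which is the sum of $\mf n$ and a Levi subalgebra. Let $\tilde M$ be the simply connected group with Lie algebra $\mf m$.

\begin{lemma}\label{lem:supp}
If $T$ is central in $G$, then there is a closed, compactly generated, virtually nilpotent subgroup $C\leq G$ such that $\tilde M\rtimes C\to G$ is onto.
\end{lemma}
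\begin{proof}
The group $\Aut(\mf g/\mf r)$ has finitely many components. So it has a finite subgroup $F$ meeting all of them, by Lee's supplement theorem \cite[Chapter 6]{HM} applied to a maximal compact subgroup. Let $C^0\leq G$ be the preimage of $F$. Then $\tilde M\rtimes C^0\to G$ is onto.

The group $C^0/N$ has a normal series whose factors are $R/N$, $Z(G_0/R)$, a finite group and $G/G_0$. It acts on the first three through finite groups. For $R/N$ this holds because derivations of $\mf g$ map $\mf r$ into $\mf n$ and $\Aut(\mf g)$ has finitely many components. So $C^0/N$ is compactly generated and virtually nilpotent.

Refine a central series of $N/T$ to a series $N=N^0\supseteq\dots\supseteq N^k=T$ of closed connected subgroups, normal in $C^0$, whose factors $V_i=N^i/N^{i+1}$ are irreducible real $C^0/N$-modules. We construct closed subgroups $C^i\supseteq N^i$ such that $C^0=NC^i$ and $C^i/N^i$ is compactly generated and virtually nilpotent.

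Given $C^i$, choose a nilpotent normal subgroup $\Lambda$ of finite index in $C^i/N^i$ whose image in $GL(V_i)$ is Zariski connected. Since $V_i$ is irreducible under $C^i$, either $V_i^\Lambda=V_i$ or $V_i^\Lambda=0$. In the first case put $C^{i+1}=C^i$. In the second, let $C^{i+1}/N^{i+1}$ be a closed complement to $V_i$ in $C^i/N^{i+1}$, given by Lemma \ref{lem:split}. As $T$ is central, $C=C^k$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:W}
Let $Q$ be a virtually nilpotent real algebraic group. There is a compactly generated abelian Lie group $W$ with an action of $Q\times Q$ such that $W\rtimes(Q\times Q)$ is virtually nilpotent and $C_0(Q)$, with the two-sided translation action, is an equivariant quotient of $C^*(W)$.
\end{lemma}
\begin{proof}
We have $Q_0=K\times U$, where $K$ is a compact torus and $U$ is the product of the positive split part and the unipotent part. Both factors are normal in $Q$, and $U$ is simply connected and nilpotent. Choose a finite dimensional space $P$ of real polynomials in the exponential coordinates of $U$. We take it to contain the constants and the coordinates, and to be invariant under two-sided translation by $U$ and conjugation by $Q$.

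Let $W$ be the group of functions $w:Q\to\T$ such that for every $q\in Q$ there are $\chi\in\widehat K$ and $p\in P$ with $w(qku)=\chi(k)e^{ip(u)}$. Then $W\cong(\widehat K\times P/2\pi\Z)^{[Q:Q_0]}$, and $W$ is invariant under two-sided translation. The group $Q_0\times Q_0$ acts unipotently on $W_0$ and trivially on $W/W_0$, so $W\rtimes(Q_0\times Q_0)$ is nilpotent. Evaluation gives an equivariant map $Q\to\widehat W$ that is continuous, injective and proper.
\end{proof}

\begin{proposition}\label{prop:lie}
If $T$ is central in $G$, then $C^*(G)$ is tame. If moreover $G$ acts distally on $\mf n$, then $C^*(G)$ is strictly tame.
\end{proposition}
\begin{proof}
Take $C$ from Lemma \ref{lem:supp}, and let $Q$ be the real Zariski closure of $\Ad_{\mf m}(C)$ in $\Aut(\mf m)=\Aut(\tilde M)$. It is virtually nilpotent. The group
\begin{equation}\label{eq:H}
H=(\tilde M\rtimes Q)\times C
\end{equation}
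acts transitively on $Q$ by $(m,q,c)\cdot y=qy\Ad_{\mf m}(c)^{-1}$. The stabilizer of the identity is isomorphic to $\tilde M\rtimes C$. By the imprimitivity theorem, $C^*(\tilde M\rtimes C)$ is Morita equivalent to $C_0(Q)\rtimes H$. By Lemma \ref{lem:W} this is a quotient of $C^*(W\rtimes H)$.

We check that $(W\rtimes H,\tilde M)$ is an algebraic pair. The subgroup $\tilde M$ centralizes $W$, so it is normal. The quotient $W\rtimes(Q\times C)$ is compactly generated and virtually nilpotent. The group $\Ad_{\mf m}(\tilde M)$ is the product of a connected semisimple group and a connected unipotent normal subgroup, so it is almost algebraic. It is normalized by $Q$, so $\Ad_{\mf m}(W\rtimes H)=\Ad_{\mf m}(\tilde M)Q$ is almost algebraic too. Proposition \ref{prop:pair} now gives tameness.

Suppose $G$ is distal on $\mf n$. A nontrivial finite dimensional representation of a noncompact simple Lie algebra has a nonzero real eigenvalue. Hence the sum $\mf s$ of the noncompact simple factors of a Levi subalgebra commutes with $\mf n$. So $\mf m=\mf s\oplus\mf d$, where $\mf d$ is the sum of $\mf n$ and the compact factors. Both ideals are characteristic. The group $\Ad_{\mf m}(G)$ is distal on $\mf d$, and so is its real Zariski closure, which contains $\Ad_{\mf m}(\tilde M)Q$. Thus the pair is distal.
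\end{proof}

\begin{corollary}\label{cor:compact}
Let $G$ be a second countable locally compact group and $K$ a compact normal subgroup. Suppose $G/K$ is a Lie group whose group of components is finitely generated and virtually nilpotent, and whose nilradical $N$ is simply connected. Then $C^*(G)$ is tame. It is strictly tame if $G/K$ acts distally on $\mf n$.
\end{corollary}
\begin{proof}
Since $\widehat K$ is discrete, its orbits are closed and its stabilizers are open. Remark \ref{rem:mackey}(b) reduces us to central extensions $G'$ by $\T$ of open subgroups of $G/K$. The nilradical of $G'_0$ is the preimage of $N$, and its maximal compact subgroup is the central circle. Apply Proposition \ref{prop:lie}.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The group $G$ is compactly generated, so the space of $\pi$ is separable. Hence $G/\ker\pi$ is metrizable and $\sigma$-compact. All our hypotheses pass to quotients, so we may assume $G$ is second countable.

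By the theorems of Losert \cite{Los} and Gromov, the totally disconnected group $G/G_0$ has a compact open normal subgroup with finitely generated virtually nilpotent quotient. The preimage $O\leq G$ of that subgroup is almost connected. So $O$ has a largest compact normal subgroup $K$, and $O/K$ is a Lie group. Then $K$ is normal in $G$. The group of components of $G/K$ is finitely generated and finite-by-(virtually nilpotent), hence virtually nilpotent. The nilradical $N$ of $(G/K)_0$ is simply connected by maximality of $K$. Corollary \ref{cor:compact} and Proposition \ref{prop:class} now give the existence of $J$ and (1).

For (2) we must show that polynomial growth forces distality on $\mf n$. Eigenvalues on $\mf n$ are products of eigenvalues on $V=N/[N,N]$. If distality fails, there are $g\in G/K$ and a nonzero complex valued linear functional $\ell$ on $V$ with $\ell\circ g=\lambda\ell$ and $|\lambda|\geq3$. Choose $v$ with $|\ell(v)|=1$. The $2^m$ elements $\sum_{j<m}\epsilon_jg^jv$, with $\epsilon_j\in\{0,1\}$, are words of length at most $3m$ in $g^{\pm1}$ and $v$. Their images under $\ell$ are at mutual distance at least $1/2$. So a quotient of $G$ has exponential growth, a contradiction.

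For (3), first let $G_0$ be compact. Then $K=O$ is open. By Remark \ref{rem:mackey}(b), $J$ is Morita equivalent to a simple subquotient of a twisted group algebra of a finitely generated virtually nilpotent group. As in Proposition \ref{prop:class}, that algebra is a quotient of the C*-algebra of another such group. So $J$ has real rank 0 by \cite[Theorem A]{Eck}.

Now let $G/G_0$ be compact. By the reduction in Corollary \ref{cor:compact}, we may assume $G$ is a Lie group with $F=G/G_0$ finite. Then $C^*_\pi(G)$ is a quotient of a twisted crossed product of $B=\pi(C^*(G_0))$ by $F$, and $\Prim B$ is the closure of a finite orbit. The points of this orbit are locally closed and pairwise incomparable, so they are open in $\Prim B$. They determine an ideal $I$ of $B$ which is a finite sum of simple algebras permuted transitively by $F$.

By \cite{Rie} and stabilization, the twisted crossed product $I\rtimes F$ is a finite sum of simple algebras, and it is Type I if $I$ is. Its image in the prime algebra $C^*_\pi(G)$ must be $J$, so $I\subseteq J$. If $I$ is Type I, then $J$ is elementary and has real rank 0. Otherwise, by \cite{Pog}, the summands of $I$ are stably isomorphic to infinite dimensional simple noncommutative tori. These have real rank 0 \cite{BKR}. Hence some unital corner of $J\otimes\cK$ has nonzero projections of arbitrarily small trace, and the range of its trace on $K_0$ is dense. This corner has a unique trace and is $\mathcal Z$-stable \cite{Win}, so it has real rank 0 by \cite[Corollary 7.3]{Ror}.
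\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Corollary \ref{cor:compact} with $K=T$, together with Proposition \ref{prop:class}, gives (3)$\Rightarrow$(1). The implication (1)$\Rightarrow$(2) is trivial.

Assume (2). It passes to quotients, so $G/G_0$ is virtually nilpotent by the discrete case \cite{Ech1}. We may assume $T$ is trivial. Suppose $G$ is not distal on $\mf n$. Then $L=G/N$ is not distal on $V=N/[N,N]$.

Let $S\leq L$ be the connected subgroup with semisimple Lie algebra $\mf s=[\mf l,\mf l]\cong\mf g/\mf r$. By the proof of Lemma \ref{lem:supp}, the kernel of $L\to\Aut(\mf s)$ is compactly generated and virtually nilpotent. It has finitely many open subgroups of each index. So it contains a nilpotent subgroup $\Lambda$ of finite index that is normal in $L$ and has Zariski connected image in $GL(V)$. The group $\Lambda S$ has finite index in $L$.

There is an $L$-invariant decomposition $V=V_1\oplus V_2\oplus V_3$ in which $V_3=\mf sV$, $V_1\oplus V_2=V^S$, $\Lambda$ is unipotent on $V_1$, and $V_2^\Lambda=0$. The action on $V_1$ is distal, so the action on $V_j$ is not distal for some $j\in\{2,3\}$. Dividing $G/[N,N]$ by the other two summands gives an extension of $L$ by $V_j$, and this extension splits. For $j=2$ this is Lemma \ref{lem:split}. For $j=3$, choose a Levi subalgebra of the preimage of $\mf s$. Its normalizer is a closed complement, because all such Levi subalgebras are conjugate under $V_3$ and $V_3^S=0$.

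So $G$ has the quotient $V_j\rtimes L$. Choose $0\neq\chi\in\widehat{V_j}$ and $g\in L$ with $g^n\chi\to0$. Let $\pi$ be induced from the character $\chi\otimes1$ of $V_j\rtimes L_\chi$. By Mackey's theorem it is irreducible, and it is also induced from the character $g^n\chi\otimes1$ of $V_j\rtimes g^nL_\chi g^{-n}$. Along a subsequence the groups $g^nL_\chi g^{-n}$ converge in the Chabauty topology to some $L'$. By continuity of induction \cite{Fel}, $\pi$ weakly contains the representation induced from the trivial character of $V_j\rtimes L'$. That representation is trivial on $V_j$, while $\pi$ is not. So the C*-algebra generated by $\pi$ is not simple. This contradiction proves (3).

Polynomial growth implies (1) by Theorem \ref{thm:A}. Conversely, let $G$ be amenable and satisfy (3). Apply the proof of Proposition \ref{prop:lie} to $G/T$. There are no noncompact simple factors, so the adjoint action of $\tilde M\rtimes Q_0$ is distal. This connected group therefore has polynomial growth \cite{Gui,Jen}, and hence so does the group $H$ in \eqref{eq:H}. Since $G/T$ is a quotient of a closed subgroup of $H$ and $T$ is compact, $G$ has polynomial growth.
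\end{proof}

\subsection{A stably projectionless example}
We use Connes' trace formula \cite[Theorem 3]{Con}. Let $B$ be a unital C*-algebra with a flow generated by $\delta$ and an invariant tracial state $\tau$. The Thom isomorphism $K_1(B)\to K_0(B\rtimes\R)$, followed by the dual trace, sends the class of a smooth invertible matrix $v$ to $\frac1{2\pi i}\tau(\delta(v)v^{-1})$. We arrange for $\delta$ to be a commutator.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $U$ be the product of two copies of the five dimensional Heisenberg group, and let $\Lambda$ be the product of their integer lattices. Let $Z_1,Z_2\in\mf u$ exponentiate to generators of the centers of the two lattices. Put $Y=U/\Lambda$ and $Z=Z_1+\sqrt2Z_2$. Choose $a\in U$ inducing a minimal rotation on $U/[U,U]\Lambda\cong\T^8$. Then $a$ acts minimally on $Y$ \cite{Par}.

Let $(n,t)\in\Z\times\R$ act on $Y$ by $a^n\exp(tZ)$. If $(n,t)$ fixes a point, then projecting to $\T^8$ gives $n=0$. Then $\exp(tZ)\in\Lambda$, so $t=0$. The action is thus free and minimal, and
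\[
D=C(Y)\rtimes(\Z\times\R)=B\rtimes\R,\qquad B=C(Y)\rtimes\Z,
\]
is simple \cite{GR}. Let $\tau$ be the tracial state of $B$ given by Haar measure.

In a four dimensional symplectic space the orthogonal complement of a vector is not isotropic. So the $j$th factor of $\mf u$ contains elements $\xi_j,\eta_j$ that commute with $\log a$ and satisfy $[\xi_j,\eta_j]=Z_j$. Put $\xi=\xi_1+\xi_2$ and $\eta=\eta_1+\sqrt2\eta_2$, so that $[\xi,\eta]=Z$. The connected group $L$ with Lie algebra spanned by $\xi,\eta,Z$ commutes with $a$. It therefore acts on $B$ and preserves $\tau$. Write $\delta_\zeta$, for $\zeta\in\mf l$, for the generators.

Every class in $K_1(B)$ contains an invertible matrix $v$ that is smooth for $L$. The linear functional
\[
\ell_v(\zeta)=\tau(\delta_\zeta(v)v^{-1})
\]
depends only on the class of $v$. For $g\in L$ we have $\ell_{gv}(\Ad(g)\zeta)=\ell_v(\zeta)$, and $[gv]=[v]$ because $L$ is connected. Thus $\ell_v$ is $\Ad$-invariant, and $\ell_v(Z)=\ell_v([\xi,\eta])=0$. By Connes' formula the dual trace vanishes on $K_0(D)$. This trace is densely defined, and it is faithful since $D$ is simple. So $D\otimes\cK$ has no nonzero projections.

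Finally, $D$ is Morita equivalent to $C_0(U)\rtimes(\Z\times\R\times\Lambda)$, where $\Lambda$ acts on the right. Let $P$ be a finite dimensional space of real polynomials on $U$ that contains the coordinates and is invariant under two-sided translation. Then
\[
G=P\rtimes(\Z\times\R\times\Lambda)
\]
is a compactly generated nilpotent Lie group. Evaluation embeds $U$ as a closed invariant subset of $\widehat P$. So the simple algebra $C_0(U)\rtimes(\Z\times\R\times\Lambda)$ is a quotient of $C^*(G)$, and any of its irreducible representations is the required $\pi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Abr} L. M. Abramov, \emph{Metric automorphisms with quasi-discrete spectrum}, Izv. Akad. Nauk SSSR Ser. Mat. 26 (1962).
\bibitem{AGH} L. Auslander, L. Green and F. Hahn, \emph{Flows on homogeneous spaces}, Ann. of Math. Studies 53, 1963.
\bibitem{BKR} B. Blackadar, A. Kumjian and M. R{\o}rdam, \emph{Approximately central matrix units and the structure of noncommutative tori}, K-Theory 6 (1992).
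\bibitem{Bro} I. D. Brown, \emph{Dual topology of a nilpotent Lie group}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).
\bibitem{CM84} A. L. Carey and W. Moran, \emph{Characters of nilpotent groups}, Math. Proc. Cambridge Philos. Soc. 96 (1984).
\bibitem{CM86} A. L. Carey and W. Moran, \emph{Nilpotent groups with $T_1$ primitive ideal spaces}, Studia Math. 83 (1986).
\bibitem{Con} A. Connes, \emph{An analogue of the Thom isomorphism for crossed products of a C*-algebra by an action of $\R$}, Adv. Math. 39 (1981).
\bibitem{CoG} J.-P. Conze and Y. Guivarc'h, \emph{Remarques sur la distalit\'e dans les espaces vectoriels}, C. R. Acad. Sci. Paris 278 (1974).
\bibitem{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge Univ. Press, 1990.
\bibitem{Dix} J. Dixmier, \emph{Sur la repr\'esentation r\'eguli\`ere d'un groupe localement compact connexe}, Ann. Sci. \'Ecole Norm. Sup. 2 (1969).
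\bibitem{Ech1} S. Echterhoff, \emph{On maximal prime ideals in certain group C*-algebras and crossed product algebras}, J. Operator Theory 23 (1990).
\bibitem{Ech2} S. Echterhoff, \emph{On induced covariant systems}, Proc. Amer. Math. Soc. 108 (1990).
\bibitem{Eck} C. Eckhardt, \emph{C*-algebras generated by representations of virtually nilpotent groups}, arXiv:2307.08841.
\bibitem{EG} C. Eckhardt and E. Gillaspy, \emph{Irreducible representations of nilpotent groups generate classifiable C*-algebras}, M\"unster J. Math. 9 (2016).
\bibitem{EGM} C. Eckhardt, E. Gillaspy and P. McKenney, \emph{Finite decomposition rank for virtually nilpotent groups}, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{EM} C. Eckhardt and P. McKenney, \emph{Finitely generated nilpotent group C*-algebras have finite nuclear dimension}, J. Reine Angew. Math. 738 (2018).
\bibitem{EW} C. Eckhardt and J. Wu, \emph{Nuclear dimension and virtually polycyclic groups}, arXiv:2408.07223.
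\bibitem{Fel} J. M. G. Fell, \emph{Weak containment and induced representations of groups. II}, Trans. Amer. Math. Soc. 110 (1964).
\bibitem{GL} G. Gong and H. Lin, \emph{On classification of nonunital amenable simple C*-algebras, III}, Ann. K-Theory 7 (2022).
\bibitem{GLN} G. Gong, H. Lin and Z. Niu, \emph{A classification of finite simple amenable $\mathcal Z$-stable C*-algebras, I and II}, C. R. Math. Acad. Sci. Soc. R. Can. 42 (2020).
\bibitem{GR} E. Gootman and J. Rosenberg, \emph{The structure of crossed product C*-algebras: a proof of the generalized Effros--Hahn conjecture}, Invent. Math. 52 (1979).
\bibitem{Gre} P. Green, \emph{The local structure of twisted covariance algebras}, Acta Math. 140 (1978).
\bibitem{Gui} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973).
\bibitem{HW} I. Hirshberg and J. Wu, \emph{Long thin covers and nuclear dimension}, arXiv:2308.12504.
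\bibitem{HM} K. H. Hofmann and S. A. Morris, \emph{The structure of compact groups}, de Gruyter, 1998.
\bibitem{HN} K. H. Hofmann and K.-H. Neeb, \emph{Solvable subgroups of locally compact groups}, TU Darmstadt preprint 2536, 2008.
\bibitem{How} R. Howe, \emph{On representations of discrete, finitely generated, torsion-free, nilpotent groups}, Pacific J. Math. 73 (1977).
\bibitem{Jen} J. W. Jenkins, \emph{Growth of connected locally compact groups}, J. Funct. Anal. 12 (1973).
\bibitem{Los} V. Losert, \emph{On the structure of groups with polynomial growth}, Math. Z. 195 (1987).
\bibitem{MR} C. C. Moore and J. Rosenberg, \emph{Groups with $T_1$ primitive ideal spaces}, J. Funct. Anal. 22 (1976).
\bibitem{Oml} T. Omland, \emph{Selflessness for twisted group C*-algebras of amenable groups and their inclusions}, arXiv:2606.27198.
\bibitem{Par} W. Parry, \emph{Ergodic properties of affine transformations and flows on nilmanifolds}, Amer. J. Math. 91 (1969).
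\bibitem{Pog} D. Poguntke, \emph{Simple quotients of group C*-algebras for two step nilpotent groups and connected Lie groups}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).
\bibitem{Puk} L. Pukanszky, \emph{Characters of connected Lie groups}, Acta Math. 133 (1974).
\bibitem{Rie} M. A. Rieffel, \emph{Actions of finite groups on C*-algebras}, Math. Scand. 47 (1980).
\bibitem{Rob} D. J. S. Robinson, \emph{The vanishing of certain homology and cohomology groups}, J. Pure Appl. Algebra 7 (1976).
\bibitem{Ror} M. R{\o}rdam, \emph{The stable and the real rank of $\mathcal Z$-absorbing C*-algebras}, Internat. J. Math. 15 (2004).
\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, K-Theory 17 (1999).
\bibitem{Win} W. Winter, \emph{Nuclear dimension and $\mathcal Z$-stability of pure C*-algebras}, Invent. Math. 187 (2012).
\end{thebibliography}

\end{document}
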